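\documentclass[12pt]{amsart}

\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sor}{sor}
\DeclareMathOperator{\cy}{cyc}
\DeclareMathOperator{\m}{rl-min}
\DeclareMathOperator{\mb}{nmin}

\title{The sorting index by rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a permutation and, for $j=n,\ldots,1$, rotate by one place the smaller letters lying to the right of $j$. A one-paragraph argument shows that this procedure turns the sorting index into the inversion number, and cycles into right-to-left minima. This proves Petersen's equidistribution theorem without counting or encoding either side. With one added sign, the same procedure proves the theorem in types B and D.
\end{abstract}

\maketitle

\section{Introduction}

The inversion number and the number of cycles of a permutation both have classical product formulas as their generating functions. Petersen \cite{P} joined the two formulas by means of the \emph{sorting index}, the total distance covered by the swaps of selection sort. He proved that
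\begin{equation}\label{eq:A}
\sum_{w\in S_n} q^{\inv(w)}t^{\m(w)}
=\sum_{w\in S_n} q^{\sor(w)}t^{\cy(w)}
=\prod_{j=1}^n (t+[j]_q-1),
\end{equation}
together with analogues for signed and even-signed permutations:
\begin{gather}
\sum_{w\in B_n} q^{\inv_B(w)}t^{\mb(w)}
=\sum_{w\in B_n} q^{\sor_B(w)}t^{\ell'_B(w)}
=\prod_{j=1}^n (1+t[2j]_q-t),\label{eq:B}\\
\sum_{w\in D_n} q^{\inv_D(w)}
=\sum_{w\in D_n} q^{\sor_D(w)}
=[n]_q\prod_{j=1}^{n-1}[2j]_q.\label{eq:D}
\end{gather}

Petersen evaluates these six sums separately, from six factorizations in group algebras. Chen, Gong and Guo \cite{CGG} gave bijective proofs, building on two permutation codes of Foata and Han \cite{FH}. In both approaches the inversion side and the sorting side are each analyzed, and the answers are then compared.

We pass directly from one side to the other, using a single observation: \emph{swapping the largest letter to the end of a word has the same effect on the order of the other letters as leaving it in place and rotating the letters after it.} Rotations can be undone, so they give a bijection at no cost. In types A and B the resulting map turns out to be the inverse of the one in \cite{FH,CGG}. Our contribution is its description by rotations and the shorter proof that this allows.

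Section \ref{sec:A} proves \eqref{eq:A}. Section \ref{sec:B} adds a sign to obtain \eqref{eq:B}, and Section \ref{sec:D} deduces \eqref{eq:D} from the type B map. Earlier work is discussed in Section \ref{sec:rem}; none of it is assumed in the proofs.

We write $[j]_q=1+q+\cdots+q^{j-1}$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false. A permutation $w$ is identified with the word $w_1\cdots w_n$, where $w_i=w(i)$. Products are composed from right to left.

\section{Permutations (type A)}\label{sec:A}

Let $t_{pj}$ be the transposition of $p$ and $j$, with $t_{jj}=1$. The \emph{followers} of a letter in a word are the smaller letters to its right.

\subsection{Mahonian statistics}\label{sec:mahA}

The inversion number $\inv(w)$ is the sum, over all letters of $w$, of the number of followers.

Selection sort runs through steps $j=n,\ldots,1$. Before step $j$ the letters greater than $j$ are in their proper positions, and we call the first $j$ letters the \emph{unsorted part}. Step $j$ finds the position $p_j\le j$ of the letter $j$ and swaps the letters in positions $p_j$ and $j$. In other words, it multiplies on the right by $t_{p_jj}$. The step is \emph{idle} if $p_j=j$. The sorting index is
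\[ \sor(w)=\sum_{j=1}^n (j-p_j). \]

As the sort ends at the identity,
\begin{equation}\label{eq:fac}
w=t_{p_11}\,t_{p_22}\cdots t_{p_nn}.
\end{equation}
Conversely, any product of this form has the letter $n$ in position $p_n$, so sorting it strips off its factors from the right. Hence every sequence with $1\le p_j\le j$ comes from exactly one $w$. Omitting the trivial factors from \eqref{eq:fac} gives the factorization by which $\sor$ is defined in \cite{P}.

\subsection{Stirling statistics}

The number $\m(w)$ of right-to-left minima is the number of letters without followers.

The number $\cy(w)$ of cycles is the number of idle steps. Indeed, a step that is not idle cuts $j$ out of its cycle and makes it a fixed point. This adds one cycle, and the sort ends with $n$ cycles.

\subsection{Rotations}

Define $R_j\colon S_n\to S_n$ as follows. If the followers of $j$ read $x_1,\ldots,x_d$ from left to right, write $x_d,x_1,\ldots,x_{d-1}$ in the same $d$ positions. (If $d=0$, do nothing.) The followers of $j$ still occupy those positions, so rotating the other way undoes $R_j$. Thus
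\[ R=R_1\circ R_2\circ\cdots\circ R_n \]
is a bijection of $S_n$.

\begin{prp}\label{prp:A}
The letter $j$ has exactly $j-p_j$ followers in $R(w)$.
\end{prp}

\begin{proof}
We claim that, just before $R_j$ is applied, the letters $\le j$ spell the unsorted part before step $j$. For $j=n$ both words are $w$. Suppose that for some $j$ both are $u\,j\,x_1\cdots x_d$, so that $d=j-p_j$. Step $j$ and $R_j$ turn this word into
\[ u\,x_d\,x_1\cdots x_{d-1}\,j \qquad\text{and}\qquad u\,j\,x_d\,x_1\cdots x_{d-1}, \]
respectively (both are $u\,j$ if $d=0$). These agree once $j$ is deleted, which proves the claim for $j-1$. So $j$ has $j-p_j$ followers just before $R_j$ is applied. This number does not change afterwards, since $R_j,\ldots,R_1$ only permute letters smaller than $j$ among their own positions.
\end{proof}

\begin{cor}\label{cor:A}
The bijection $R$ satisfies $\inv(R(w))=\sor(w)$ and $\m(R(w))=\cy(w)$, and \eqref{eq:A} holds for all $n\geq 1$.
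\end{cor}

\begin{proof}
By Proposition \ref{prp:A}, the numbers of followers in $R(w)$ add up to $\sor(w)$, and $j$ has no followers exactly when step $j$ is idle. This gives the first equality in \eqref{eq:A}. For the second, sum over the independent choices of $p_1,\ldots,p_n$: the choice of $p_j$ contributes $t+q+\cdots+q^{j-1}$.
\end{proof}

For example, $w=416523$ has two cycles, and the two procedures run as follows.
\[
\begin{array}{c|cccccc}
j&6&5&4&3&2&1\\ \hline
\text{unsorted part}&416523&41352&4132&213&21&1\\
\text{word before }R_j&416523&416352&416352&426153&426153&426153\\
j-p_j&3&1&3&0&1&0
\end{array}
\]
Here $\sor(w)=8$, and $R(w)=426153$ has eight inversions and two right-to-left minima.

\section{Type B}\label{sec:B}

Put $\bar i=-i$ and $I_j=\{\pm1,\ldots,\pm j\}$. The group $B_n$ consists of the permutations $w$ of $I_n$ with $w(-i)=-w(i)$, again written as words $w_1\cdots w_n$. For $p\in I_j$, let $t_{pj}$ exchange $p$ with $j$ and $\bar p$ with $\bar j$. The $t_{pj}$ with $p\ne j$ are the \emph{reflections}. The \emph{followers} of a letter are now the letters of smaller absolute value to its right.

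\subsection{Mahonian statistics}

Let $N(w)$ be the number of negative letters of $w$. The inversion numbers of types D and B are
\begin{align*}
\inv_D(w)&=\sum_{1\le a<b\le n}\bigl(\chi(w_a>w_b)+\chi(-w_a>w_b)\bigr),\\
\inv_B(w)&=\inv_D(w)+N(w).
\end{align*}
We use both on all of $B_n$. If $|w_a|>|w_b|$, the summand is $1$. Otherwise it is $0$ or $2$, according as $w_b$ is positive or negative. Charge each summand to the letter of larger absolute value. A letter $\pm j$ with $d$ followers then receives a total charge of
\begin{equation}\label{eq:charge}
d\ \text{ if it is positive},\qquad d+2(j-1-d)\ \text{ if it is negative}.
\end{equation}

Selection sort works as before. Step $j$ multiplies the current element $v$ on the right by $t_{p_jj}$, where $p_j=v^{-1}(j)\in I_j$, and it is idle if $p_j=j$. As in Section \ref{sec:mahA}, each $w$ has a unique factorization \eqref{eq:fac}, and every sequence with $p_j\in I_j$ comes from exactly one $w$. The type B sorting index is
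\[ \sor_B(w)=\sum_{j=1}^n\bigl(j-p_j-\chi(p_j<0)\bigr). \]

\subsection{Stirling statistics}

The statistic
\[ \mb(w)=|\{a: w_a>|w_b|\text{ for some }b>a\}|+N(w) \]
counts the letters that are negative or have a follower. The \emph{reflection length} $\ell'_B(w)$ is the least number of reflections with product $w$. To compute it we use fixed spaces in place of cycles, following Carter \cite{C}.

\begin{prp}\label{prp:len}
The number $k$ of steps that are not idle equals $\ell'_B(w)$.
\end{prp}

\begin{proof}
By \eqref{eq:fac}, $\ell'_B(w)\le k$. In the $n$-dimensional space of odd functions $f\colon I_n\to\mathbb R$, let $F(v)=\{f: f\circ v=f\}$. For a reflection, $F(t_{pj})$ is the hyperplane $f(p)=f(j)$. Hence $\dim F(w)\ge n-\ell'_B(w)$.

Consider a step from $v$ to $vt_{pj}$, where $v(p)=j\ne p$. Every $f\in F(v)$ has $f(p)=f(j)$, so $F(v)\subseteq F(vt_{pj})$. The inclusion is strict, because a nonzero odd function supported on $\{j,\bar j\}$ is fixed by $vt_{pj}$ but not by $v$. Therefore $\dim F(w)+k\le n$, and $k\le\ell'_B(w)$.
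\end{proof}

\subsection{Rotations}

Suppose that the letter of absolute value $j$ is $\varepsilon j$, with $\varepsilon=\pm1$. Let $R_j$ replace its followers $x_1,\ldots,x_d$, if there are any, by
\[ \varepsilon x_d,\ x_1,\ \ldots,\ x_{d-1}. \]
Neither the letter $\varepsilon j$ nor the set of positions of its followers changes, so $R_j$ can be undone. Thus $R=R_1\circ\cdots\circ R_n$ is a bijection of $B_n$.

\begin{prp}\label{prp:B}
In $R(w)$, the letter $\pm j$ has the sign of $p_j$ and has exactly $j-|p_j|$ followers.
\end{prp}

\begin{proof}
Let the unsorted part before step $j$ be $u\,(\varepsilon j)\,x_1\cdots x_d$, so that $p_j=\varepsilon(j-d)$. Step $j$ and $R_j$ turn this word into
\[ u\,(\varepsilon x_d)\,x_1\cdots x_{d-1}\,j \qquad\text{and}\qquad u\,(\varepsilon j)\,(\varepsilon x_d)\,x_1\cdots x_{d-1}, \]
or into $u\,j$ and $u\,(\varepsilon j)$ if $d=0$. These agree once $\pm j$ is deleted. By downward induction, the letters of absolute value $\le j$ spell the unsorted part just before $R_j$ is applied. At that moment $\pm j$ has sign $\varepsilon$ and $d$ followers, and $R_j,\ldots,R_1$ change neither the sign nor the number.
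\end{proof}

Putting $d=j-|p_j|$ in \eqref{eq:charge}, we obtain, for every $w\in B_n$,
\begin{equation}\label{eq:key}
\inv_D(R(w))=\sum_{j=1}^n\bigl(j-p_j-2\chi(p_j<0)\bigr).
\end{equation}

\begin{cor}\label{cor:B}
The bijection $R$ satisfies $\inv_B(R(w))=\sor_B(w)$ and $\mb(R(w))=\ell'_B(w)$, and \eqref{eq:B} holds for all $n\ge1$.
\end{cor}

\begin{proof}
Adding $N(R(w))=\sum_j\chi(p_j<0)$ to \eqref{eq:key} gives the first assertion. The letter $\pm j$ of $R(w)$ is negative or has a follower exactly when $p_j\ne j$, so Proposition \ref{prp:len} gives the second. Finally, as $p_j$ runs through $j,\ldots,1,\bar1,\ldots,\bar j$, the $j$th term of $\sor_B$ runs through $0,1,\ldots,2j-1$. The choice of $p_j$ therefore contributes the factor $1+t(q+\cdots+q^{2j-1})$.
\end{proof}

For example, $w=\bar3\,1\,\bar4\,2=t_{12}t_{\bar13}t_{\bar34}$ has $\sor_B(w)=1+3+6=10$ and $\ell'_B(w)=3$. The rotations that change the word are
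\[ \bar3\,1\,\bar4\,2\xrightarrow{R_4}\bar3\,1\,\bar4\,\bar2\xrightarrow{R_3}\bar3\,2\,\bar4\,1, \]
and the last word has $\inv_B=10$ and $\mb=3$.

\section{Type D}\label{sec:D}

Let $D_n$ be the subgroup of those $w\in B_n$ for which $N(w)$ is even, and put $s=t_{\bar11}$. The word $sw$ is $w$ with the sign of the letter $\pm1$ reversed, so each pair $\{w,sw\}$ contains exactly one element of $D_n$.

\subsection{Mahonian statistics}

We have already defined $\inv_D$. To sort within $D_n$, Petersen replaces $t_{\bar jj}$ by $st_{\bar jj}$. For $j\ge2$ and $r\in I_j$, then, put $\tau_{rj}=t_{rj}$ if $r\ne\bar j$, and $\tau_{\bar jj}=st_{\bar jj}$. Each $\tau_{rj}$ is an element of $D_j$ that exchanges $r$ and $j$ and is its own inverse, and $D_1$ is trivial. So, as in Section \ref{sec:mahA}, sorting gives each $w\in D_n$ a unique factorization
\begin{equation}\label{eq:facD}
w=\tau_{r_22}\cdots\tau_{r_nn},\qquad r_j\in I_j,
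\end{equation}
and all such sequences occur. The type D sorting index is
\[ \sor_D(w)=\sum_{j=2}^n\bigl(j-r_j-2\chi(r_j<0)\bigr). \]

\subsection{Rotations}

The type B map already does what is needed.

\begin{prp}\label{prp:D}
For $w\in D_n$ we have $\inv_D(R(w))=\sor_D(w)$.
\end{prp}

\begin{proof}
Move every $s$ in \eqref{eq:facD} to the far left, using $t_{rj}s=s\,t_{s(r)j}$ for $j\ge2$. The result is the type B factorization \eqref{eq:fac}, with the accumulated power of $s$ as its first factor. Hence for $j\ge2$ either $p_j=r_j$ or $\{p_j,r_j\}=\{1,\bar1\}$. But $j-p-2\chi(p<0)$ equals $j-1$ for both $p=1$ and $p=\bar1$. So the term $j=1$ of \eqref{eq:key} vanishes, and the other terms are those of $\sor_D(w)$.
\end{proof}

\begin{cor}\label{cor:D}
Equation \eqref{eq:D} holds for all $n\ge1$.
\end{cor}

\begin{proof}
Reversing the sign of the letter $\pm1$ commutes with each $R_j$, since that letter has no followers. Thus $R$ permutes the pairs $\{w,sw\}$. By \eqref{eq:charge}, $\inv_D$ is constant on each pair. Sending $w\in D_n$ to the element of $\{R(w),sR(w)\}$ that lies in $D_n$ is therefore a bijection of $D_n$, and by Proposition \ref{prp:D} it carries $\sor_D$ to $\inv_D$.

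In the generating function of $\sor_D$, the choice of $r_j$ contributes $(1+q^{j-1})[j]_q$. Since $(1+q^i)[i]_q=[2i]_q$, the product of these factors over $2\le j\le n$ is the right side of \eqref{eq:D}.
\end{proof}

\section{Final remarks}\label{sec:rem}

The sorting indices, the factorizations \eqref{eq:fac} and \eqref{eq:facD} that define them, and the identities \eqref{eq:A}--\eqref{eq:D} are taken from Petersen \cite{P}. Wilson \cite{W} found the type A index independently and observed that it is Mahonian. Summing over the independent choices of the $p_j$, as we do for the product formulas, is their argument. The distribution of $(\inv,\m)$ was known earlier; see Bj\"orner and Wachs \cite{BW}.

The closest work is that of Foata and Han \cite{FH} and of Chen, Gong and Guo \cite{CGG}. The \emph{A-code} of a permutation is the Lehmer code of its inverse, and the \emph{B-code} is read from its cycles. Both codes are shown to be bijections, the B-code is identified with $(p_1,\ldots,p_n)$, and one code is composed with the inverse of the other. In that language, Propositions \ref{prp:A} and \ref{prp:B} say that the A-code of $R(w)$ is the B-code of $w$. With rotations the bijectivity of $R$ is immediate, so the two codes and their inverses need not be constructed. Type D receives its own pair of factorizations in \cite{P} and its own bijection in \cite{CGG}, whereas here it is a consequence of \eqref{eq:key}.

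Cyclic shifts are an old tool for Mahonian statistics. Foata's transformation for the major index \cite{F} is built from them, and, as Petersen notes, a general method of Galovich and White \cite{GW} yields a recursive bijection from $\sor$ to $\inv$. The effect of a single rotation on a single sorting step is used by Liu \cite[proof of Lemma 3.2]{L}, within an insertion argument for a different statistic. We have not found the description of the whole bijection as $R_1\circ\cdots\circ R_n$ in the literature. Proposition \ref{prp:len} is a special case of Carter's theorem \cite{C} that a product of reflections in linearly independent roots is of minimal length.

The rotations also make a known refinement of \eqref{eq:A} visible. On $S_n$, the map $R_j$ moves only letters that are smaller than $j$ and to its right, so it preserves $\max(w_1,\ldots,w_i)$ for every $i$. Hence $R$ preserves the positions and values of the left-to-right maxima. For the same reason it maps the set $\{w: w_i\le m_i\text{ for all }i\}$ onto itself whenever $m_1\le\cdots\le m_n$. Moreover, step $j$ is idle exactly when $j$ is the least element of its cycle in $w$, because the earlier steps have cut out all larger letters. So the cycle minima of $w$ are the right-to-left minima of $R(w)$. This recovers the type A set-valued equidistribution on Ferrers boards, which Poznanovi\'c \cite{Po} proved using matchings and weighted Dyck paths. For extensions of that result to colored permutations, see Eu, Lo and Wong \cite{ELW}.

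\end{document}
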